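\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\ptilde}{(\widetilde{P})}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Strong Stein Neighborhood Bases for $C^1$ Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stein neighborhood basis, uniform H-convexity, Steinness index}

\begin{abstract}
Let $\D$ be a bounded pseudoconvex domain in $\C^n$ with $C^1$ boundary. We prove that $\Dc$ has a strong Stein neighborhood basis if and only if it is uniformly H-convex, and we give four more equivalent conditions. One of them is stated on the conormal bundle of the boundary and computes the Steinness index. It follows that the property is stable under $C^1$-small pseudoconvex perturbations and pulls back under transversal proper holomorphic maps that are $C^1$ up to the boundary. The equivalence with uniform H-convexity fails for Lipschitz boundaries.
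\end{abstract}

\maketitle

\section{Introduction}

A domain of holomorphy in $\C^n$ is an increasing union of smooth strictly pseudoconvex domains, however irregular its boundary may be. Approximation from the outside is more delicate. A compact set has a \emph{Stein neighborhood basis} if each of its neighborhoods contains a pseudoconvex one. The worm domain of Diederich and Forn\ae ss \cite{DF77} shows that the closure of a smooth bounded pseudoconvex domain need not have such a basis. Bedford and Forn\ae ss \cite{BF78} showed that, when the weakly pseudoconvex points form an annulus, existence depends on whether a certain winding lies below or above a critical value.

Following \c{S}ahuto\u{g}lu \cite{Sah12}, we say that $\Dc$ has a \emph{strong Stein neighborhood basis} if $\D$ has a defining function $\rho$ for which $\{\rho<\e\}$ is pseudoconvex for all small $\e\geq0$. The main theorem of \cite{Sah12} characterizes this property for $C^\infty$ boundaries by inequalities for the normal derivative of the Levi form in its null directions. Yum \cite{Yum19} showed that the property holds exactly when $\rho^S$ is strictly plurisubharmonic outside $\Dc$, near the boundary, for some $\rho$ and some $S>1$. He called the infimum of these $S$ the \emph{Steinness index}. Formulas for this index in terms of the D'Angelo form were given in \cite{Yum21,AY21}. All these criteria involve three derivatives of the boundary.

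Sufficient conditions include a transversal holomorphic vector field near the weakly pseudoconvex points \cite{FN77}, property $(P)$ \cite{Sib87}, and a defining function that is plurisubharmonic on the boundary \cite{FH08}. Less is known in low regularity. Harrington \cite{Har08} obtained a Stein neighborhood basis from property $(P)$ on $C^1$ domains. Simon and Stens{\o}nes \cite{SS18} constructed a $C^{1,1}$ domain whose closure has a Stein neighborhood basis but no strong one.

A necessary condition is uniform H-convexity, which goes back to the approximation theorem of \v{C}irka \cite{Cir69}. We call $\Dc$ \emph{uniformly H-convex} if there are $C>1$, numbers $\e_j\to0$, and pseudoconvex open sets $U_j$ with
\[
\{z:\dist(z,\D)<\e_j\}\subset U_j\subset\{z:\dist(z,\D)<C\e_j\}.
\]
The sets $U_j$ need not be regular or related to one another, and the sequence $\e_j$ may be as sparse as we like.

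In this paper we characterize strong Stein neighborhood bases on domains with $C^1$ boundary. Theorem \ref{main} shows that uniform H-convexity is also sufficient. It replaces the third order conditions of \cite{Sah12} by conditions that involve only the normal direction. One of these says that the condition of \cite{FN77} becomes necessary when several vector fields are allowed. The theorem also determines the Steinness index. Its statement needs some notation and is given in Section \ref{statement}. The following example shows that $C^1$ cannot be relaxed to Lipschitz.

\begin{example}\label{lip}
There is a bounded pseudoconvex domain $\D\subset\C^2$ with Lipschitz boundary such that $\Dc$ is uniformly H-convex, but no function comparable to $\dist(\cdot,\D)$ has pseudoconvex sublevel sets at all small positive levels.
\end{example}

The new conditions behave well under mappings and perturbations.

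\begin{corollary}\label{invariance}
Let $\D\subset\C^n$ be a bounded pseudoconvex domain with a $C^1$ defining function $r$, and suppose that $\Dc$ has a strong Stein neighborhood basis. Then so does the closure of a bounded pseudoconvex $C^1$ domain $\D'$ in each of the following cases.
\begin{itemize}
\item[a)] $\D'\subset\C^n$ has a defining function sufficiently close to $r$ in the $C^1$ norm.
\item[b)] $\D'\subset\C^m$, and there is a proper holomorphic map $F:\D'\to\D$ of class $C^1$ on $\overline{\D'}$ with $d(r\circ F)\neq0$ on $b\D'$.
\end{itemize}
\end{corollary}

If $m=n$ and the domains and the map are smooth up to the boundary, then $d(r\circ F)\ne0$ is automatic, by the Hopf lemma argument of \cite{For78}. So b) contains \cite[Corollary 1]{Sah12}.

Section \ref{notation} fixes notation. Section \ref{statement} states the main theorem, a necessary condition for an ordinary Stein neighborhood basis (Theorem \ref{weak}), and an application to property $\ptilde$ (Corollary \ref{ptilde}). Both theorems and Corollary \ref{invariance} are proved in Section \ref{proofs}. Section \ref{last} treats Corollary \ref{ptilde} and Example \ref{lip}.

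\section{Notation and Definitions}\label{notation}

Until Example \ref{lip} is constructed, $\D$ is a bounded pseudoconvex domain with $C^1$ boundary. A \emph{defining function} is a $C^1$ function near $\Dc$ that is negative on $\D$, positive off $\Dc$, and has nonzero gradient on $b\D$. We write
\[
\zeta\cdot\xi=\sum\zeta_j\xi_j,\qquad D\phi=2\Big(\frac{\partial\phi}{\partial z_1},\dots,\frac{\partial\phi}{\partial z_n}\Big),
\]
so that $d\phi(\xi)=\re(D\phi\cdot\xi)$ for real $\phi$. By Whitney's extension theorem, every positive continuous function on $b\D$ equals $|D\rho|$ for some defining function $\rho$. We fix a defining function $r$ on $\C^n$ that tends to infinity at infinity and has $|Dr|=1$ on $b\D$. Put $\D_a=\{r<a\}$, and let $\nu=\overline{Dr}$ be the outer unit normal.

The complex Hessian of $\phi$ is denoted by $\Lev_\phi$, or by $\Lev_\phi(z;W)$ when the point and the vector matter. For smooth $u$, the function $e^u$ is plurisuperharmonic exactly when $\Lev_u+|\partial u|^2\le0$. We will also use that a continuous function is plurisuperharmonic if at each point it is touched from above by a plurisuperharmonic function.

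The \emph{outer conormal bundle} of $b\D$ is
\[
\Sigma=\{(z,\tau Dr(z)):z\in b\D,\ \tau>0\}\subset\C^n\times(\C^n\setminus\{0\}).
\]
A neighborhood of $\Sigma$ is \emph{conic} if it is invariant under $\zeta\mapsto\tau\zeta$ for $\tau>0$. We measure tangent vectors by the metric $g=|dz|^2+|d\zeta|^2/|\zeta|^2$, which has the same invariance. Since $\Sigma\cap\{|\zeta|=1\}$ is compact, estimates for homogeneous functions are uniform on a small conic neighborhood.

\begin{definition}
A \emph{gauge of degree} $s>0$ is a positive continuous plurisuperharmonic function $h$ on a conic neighborhood of $\Sigma$ such that $h(z,\tau\zeta)=\tau^sh(z,\zeta)$ for $\tau>0$. We let $\sigma(\D)\in[0,\infty]$ be the supremum of the degrees of all gauges.
\end{definition}

If $h$ is a gauge, so is $h^\theta$ for $0<\theta<1$. Hence gauges exist in every degree below $\sigma(\D)$. For example, a holomorphic vector field $X$ pointing out of $\D$ along all of $b\D$ gives the gauge $\re(\zeta\cdot X(z))$ of degree one.

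\section{Statement of the Main Theorem}\label{statement}

\begin{theorem}\label{main}
Let $\D$ be a bounded pseudoconvex domain in $\C^n$ with $C^1$ boundary. The following are equivalent.
\begin{itemize}
\item[i)] There are $S>1$, $c>0$, and a defining function $\rho$, of class $C^2$ off $\Dc$, such that $\Lev_{\rho^S}(z;W)\geq c\rho(z)^S|W|^2$ for all $z\notin\Dc$ near $b\D$ and all $W\in\C^n$.
\item[ii)] $\Dc$ has a strong Stein neighborhood basis.
\item[iii)] $\Dc$ is uniformly H-convex.
\item[iv)] There are $S>1$ and a plurisubharmonic function $\Psi$ near $\Dc$ such that $\Psi\le0$ on $\Dc$ and $\Psi\geq\dist(\cdot,\D)^S$ off $\Dc$.
\item[v)] There are finitely many open balls $V_j$ covering $b\D$, and holomorphic vector fields $X_j$ near $\overline V_j$ with $dr(X_j)>0$ on $\overline V_j\cap b\D$, such that each $p\in bV_j\cap b\D$ lies in some $V_i$ with $dr_p(X_i)<dr_p(X_j)$.
\item[vi)] $\sigma(\D)>1$.
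\end{itemize}
When these conditions hold, the infimum of the exponents $S$ is the same in {\rm i)} and in {\rm iv)}, and equals $\sigma(\D)/(\sigma(\D)-1)$, read as $1$ if $\sigma(\D)=\infty$.

If $b\D$ is of class $C^k$, $2\le k\le\infty$, then the defining functions in {\rm i)} and {\rm ii)} can be chosen of class $C^k$, with the same infimum.
\end{theorem}

For $W$ with $W(\rho)=0$, condition i) gives $\Lev_\rho(z;W)\geq(c/S)\rho(z)|W|^2$. This is the first condition of \cite[Theorem 1]{Sah12}. So on a smooth domain the six conditions above are equivalent to the four in that theorem, and $\sigma(\D)$ is the exponent conjugate to Yum's index.

The same number obstructs ordinary Stein neighborhood bases.

\begin{theorem}\label{weak}
Let $\D$ be as in Theorem \ref{main}. If $\Dc$ has a Stein neighborhood basis, then $\sigma(\D)\geq1$.
\end{theorem}

Thus there is a strong basis when $\sigma(\D)>1$ and no basis when $\sigma(\D)<1$. This is a dichotomy of the Bedford--Forn\ae ss type that holds on every $C^1$ domain. By the two theorems, the domain of \cite{SS18} has $\sigma(\D)=1$. So Theorem \ref{weak} is sharp, and iii) cannot be weakened to the existence of a Stein neighborhood basis. We do not address whether smoother domains can behave in this way.

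Recall from \cite{McN02} that $\D$ has \emph{property $\ptilde$} if there are functions $\phi_j\in C^\infty(\Dc)$ with $\Lev_{\phi_j}\geq|\partial\phi_j|^2$ on $\Dc$ and $\Lev_{\phi_j}\geq j|dz|^2$ on $b\D$. It is implied by property $(P)$. The next corollary weakens the hypothesis and strengthens the conclusion of Harrington's theorem \cite{Har08}.

\begin{corollary}\label{ptilde}
If a bounded pseudoconvex domain with $C^1$ boundary has property $\ptilde$, then condition {\rm i)} of Theorem \ref{main} holds for every $S>1$.
\end{corollary}

\section{Proof of Theorems \ref{main} and \ref{weak} and Corollary \ref{invariance}}\label{proofs}

Lemmas \ref{improve}--\ref{construct} produce gauges from pseudoconvex neighborhoods. Lemmas \ref{flow} and \ref{defining} produce defining functions from gauges, and Lemma \ref{fields} produces vector fields.

Some ingredients are borrowed. Studying a hypersurface through its conormal bundle goes back to Webster \cite{Web78}. Deforming plurisubharmonic functions by a Hamilton--Jacobi equation is familiar from analytic microlocal analysis \cite{Sjo82}, and the patching by maxima follows Richberg \cite{Ric68}. The first lemma plays the role of \cite[Lemma 1]{Sah12}.

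\begin{lemma}\label{improve}
If there is a gauge of degree $s$, then there is a smooth strictly plurisuperharmonic one. Moreover, for each $M\geq1$ there is $\eta>0$ with the following property: if $1/2\le s\le1$ and a gauge satisfies $|\zeta|^s\le h\le M|\zeta|^s$, then $\sigma(\D)\geq s+\eta$.
\end{lemma}

\begin{proof}
After scaling $h$ and shrinking its domain, we may assume in both statements that $|\zeta|^s\le h\le M|\zeta|^s$. We may also assume that $|z|<R$ there, with $R$ depending only on $\D$.

Average $h(z+a,A\zeta)$ against a smooth probability density supported near $a=0$, $A=I$. This gives a smooth gauge $h_1$ with $\frac12|\zeta|^s\le h_1\le2M|\zeta|^s$. The function $b=\frac14|\zeta|^se^{|z|^2-R^2}$ satisfies $\Lev_b\geq c|\zeta|^sg$, where $c>0$ is uniform for $s\in[1/2,1]$. Indeed, $\Lev_{\log b}\geq0$ vanishes only in the direction $(0,\zeta)$, and $\partial\log b$ does not vanish in that direction. So $k=h_1-b$ is a strictly plurisuperharmonic gauge.

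With $u=\log k$ and $v=\log|\zeta|^2$ we have
\[
\Lev_u+|\partial u|^2\le-\frac{c}{2M}\,g,\qquad\Lev_v+|\partial v|^2\le g.
\]
The expression on the left is convex in the function. Hence $\exp((1-\eta)u+\eta v)$ is plurisuperharmonic for some $\eta>0$ depending only on $c/M$. Its degree is $(1-\eta)s+2\eta$, which is at least $s+\eta$ when $s\le1$.
\end{proof}

Let $E:\C^n\to\C^n$ be smooth with $|E-Dr|\le\theta$ on $b\D$, and put
\[
\psi_0(z,\zeta)=\big|\zeta/|\zeta|-E(z)\big|^2.
\]
At a point where $E(z)=\zeta/|\zeta|$, the complex Hessian of $\psi_0$ in $\zeta$ is at least $\frac12|d\zeta|^2/|\zeta|^2$. So if $\theta$ is less than a small absolute constant, then on a conic neighborhood of $\Sigma$
\begin{equation}\label{psi0}
\Lev_{\psi_0}\geq\frac{|d\zeta|^2}{4|\zeta|^2}-C_E|dz|^2.
\end{equation}

\begin{lemma}\label{penalty}
There are a conic neighborhood $G_*$ of $\Sigma$ and a smooth function $P$ on $\{(z,\zeta,\xi):(z,\zeta)\in G_*,\ \zeta\cdot\xi=1\}$ such that
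\begin{itemize}
\item[a)] $P(z,\tau\zeta,\xi/\tau)=P(z,\zeta,\xi)$ for $\tau>0$, and $|\zeta|^2|\xi|^2\le P\le C|\zeta|^2|\xi|^2$;
\item[b)] through each point passes a local holomorphic section $\xi=\xi(z,\zeta)$ along which $P$ is plurisuperharmonic.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{psi0}, the function $\psi=4\psi_0+A|z|^2$ satisfies $\Lev_\psi\geq g$ for large $A$. On a small $G_*$ it is bounded above by a constant $B$. Put
\[
\|\xi\|^2=e^{\beta(B-\psi)}|\zeta|^2|\xi|^2.
\]
For large $\beta$, this metric has curvature at least $g$ on the holomorphic vector bundle $\{\zeta\cdot\xi=0\}$ over $G_*$. That is, if a section $v$ has constant coefficients in a holomorphic frame that is normal at a given point, then $\Lev_{\|v\|^2}\le-\|v\|^2g$ at that point.

Let $(z_0,\zeta_0,\xi_0)$ be given, with $|\zeta_0|=1$. Take such a section $v$ with value $\xi_0-\bar\zeta_0$ at $(z_0,\zeta_0)$, and set $\xi=v+\bar\zeta_0/(\zeta\cdot\bar\zeta_0)$. At $(z_0,\zeta_0)$,
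\[
\Lev_{\|\xi\|^2}\le(-\|v\|^2+C\|v\|+C)\,g\le C'g.
\]
By compactness, $C'$ is independent of the point. So $P=\|\xi\|^2+(C'+1)(B-\psi)$ satisfies b). It satisfies a) because $|\zeta||\xi|\geq1$.
\end{proof}

The next lemma is the main step. It matters that $M$ does not depend on $s$.

\begin{lemma}\label{construct}
There are $M\geq1$ and numbers $\e_s>0$, for $1/2\le s<1$, with the following property. Let $\Psi$ be plurisubharmonic on an open set $V\supset\Dc$, and let $I$ be a compact interval. Suppose that for $c\in I$ the sets $U_c=\{\Psi<c\}$ are relatively compact in $V$ and satisfy
\[
\D_{a(c)}\subset U_c\subset\D_{b(c)},\qquad0<a_0\le a(c)\le b(c)\le\e_s.
\]
Then there are a conic neighborhood $G$ of $\Sigma$ and a continuous function $h$ on $G\times I$, homogeneous of degree $s$ in $\zeta$, such that
\[
M^{-1}(a(c)|\zeta|)^s\le h(z,\zeta,c)\le M(b(c)|\zeta|)^s,
\]
and $h(z,\zeta,\re w)$ is plurisuperharmonic where $\re w$ is interior to $I$.
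\end{lemma}

\begin{proof}
Constants $C\geq1$ will depend only on $\D$. Fix $K\geq100$ so large that $CK^{s-1}\le1/2$ for the finitely many such constants that occur. Since $r$ is $C^1$, there are $t_0>0$ and a conic neighborhood $G_0\subset G_*$ of $\Sigma$ such that
\begin{equation}\label{taylor}
|r(q)-r(z)-\re\zeta\cdot(q-z)|\le\frac{|q-z|}{8K^2}
\end{equation}
whenever $(z,\zeta)\in G_0$, $|\zeta|=1$, and $|q-z|\le4Kt_0$. Let $G=G_0\cap\{|r(z)|<a_0/2\}$.

Let $R(q,N,c)$ be the supremum of the radii $R$ with $q+\lambda N\in U_c$ for all $|\lambda|<R$. This function is lower semicontinuous. The set of $(q,w)$ with $\Psi(q)<\re w$ and $\re w$ interior to $I$ is pseudoconvex. Hence so is the set of $(q,N,w,\lambda)$ for which $(q+\lambda N,w)$ belongs to it. The logarithm of the boundary distance in the $\lambda$ direction is therefore plurisuperharmonic. In other words, $\log R(q,N,\re w)$ is plurisuperharmonic in $(q,N,w)$ where $R>0$ and $N\neq0$.

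Given $(z,\zeta,c)\in G\times I$, consider triples $(t,\xi,N)$ with
\begin{equation}\label{constraints}
\zeta\cdot\xi=\zeta\cdot N=1,\qquad0<t\le t_0|\zeta|,\qquad|\zeta||\xi|\le K,\qquad|\zeta||N|\le K,
\end{equation}
and put
\[
\Lambda=\log R(z-t\xi,tN,c)+\frac{P(z,\zeta,\xi)+P(z,\zeta,N)}{K}.
\]
Call a triple \emph{admissible} if $\Lambda\le1$, and let $h_0(z,\zeta,c)$ be the infimum of $t^s\Lambda$ over admissible triples. The substitution $(\zeta,t,\xi,N)\mapsto(\tau\zeta,\tau t,\xi/\tau,N/\tau)$ shows that $h_0$ is homogeneous of degree $s$. We claim that $h=K^{1-s}h_0$ has the stated properties. In the estimates we take $|\zeta|=1$ and write $a,b$ for $a(c),b(c)$.

\smallskip\noindent\textit{Lower bound.}
Let $|\lambda|\le3$ and $q=z+t(\lambda N-\xi)$. Then $\zeta\cdot(q-z)=t(\lambda-1)$, and \eqref{taylor} gives
\[
r(q)\le\frac a2+t(\re\lambda-1)+\frac t{2K}.
\]
Hence $R\geq\min\{3,\,1+\frac a{2t}-\frac1{2K}\}$. For an admissible triple $R\le e$, so $t\geq a/4$ and $\log R\geq\frac a{4t}-\frac1K$. Thus
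\begin{equation}\label{lower}
\Lambda\geq\frac a{4t}+\frac{|\xi|^2+|N|^2-1}{K}\geq\frac a{4t}+\frac1K\geq\Big(\frac a{4t}\Big)^sK^{s-1}.
\end{equation}
This gives $h_0\geq(a/4)^sK^{s-1}$. It also shows that admissible triples satisfy $|\xi|,|N|\le\sqrt K$.

\smallskip\noindent\textit{Upper bound.}
Take $t=Kb$ and $\xi=N=\bar\zeta$. For $\lambda=1+2/K$ we get $q=z+2b\bar\zeta$, and $r(q)>b$ by \eqref{taylor}. So $R\le1+2/K$ and $\Lambda\le C/K$. If $\e_s\le t_0/K$, this triple is admissible, and $h_0\le Cb^sK^{s-1}$.

Admissible triples range over a compact set, and $\Lambda$ is lower semicontinuous. So the infimum is attained, and $h_0$ is lower semicontinuous.

\smallskip\noindent\textit{Minimizers lie strictly inside the constraints.}
Let $(t,\xi,N)$ be a minimizer. By \eqref{lower} and the upper bound, $t\le CKb$. Choose $\e_s$ so small that this forces $Kt<t_0$. There is $\lambda$ with $|\lambda|=R\le e$ such that $q=z+t(\lambda N-\xi)\in bU_c$. Put
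\[
t'=Kt,\qquad N'=\bar\zeta,\qquad\lambda'=1+\frac{\lambda-1}K,\qquad\xi'=\lambda'\bar\zeta-\frac{q-z}{t'}.
\]
Then $\zeta\cdot\xi'=1$ and $q=z+t'(\lambda'N'-\xi')$. Since $|q-z|\le4\sqrt K\,t$, we have $|\xi'|\le2$. The radius for the new triple is at most $|\lambda'|\le1+4/K$, so $\Lambda'\le C/K$. The new triple is therefore admissible, and
\[
t^s\Lambda\le(t')^s\Lambda'\le CK^{s-1}t^s\le t^s/2.
\]
So a minimizer has $\Lambda\le1/2$, and the inequalities in \eqref{constraints} are strict for it.

\smallskip\noindent\textit{Continuity and plurisuperharmonicity.}
Keep the minimizer and the point $q$. Since $q\in bU_c$, the function $\Psi$ is not constant near $q$. By the maximum principle there are points $q'$ arbitrarily close to $q$ with $\Psi(q')>c$. Fix one. For $(z',\zeta',c')$ near $(z,\zeta,c)$, choose $N'$ near $N$ with $\zeta'\cdot N'=1$, and now put
\[
\lambda'=1+\zeta'\cdot(q'-z')/t,\qquad\xi'=\lambda'N'-(q'-z')/t.
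\]
As $q'\notin U_{c'}$, the radius for the triple $(t,\xi',N')$ is at most $|\lambda'|$, which is close to $R$. So this triple is admissible, and $h_0$ is upper semicontinuous.

Finally, keep $t$ fixed and extend $\xi$ and $N$ to holomorphic sections as in Lemma \ref{penalty}. Then $t^s\Lambda$ becomes a plurisuperharmonic function of $(z,\zeta,w)$, equal to $h_0$ at the given point. Nearby it dominates $h_0$. Where $\Lambda\le1$ this holds by definition, and where $\Lambda>1$ it holds because $h_0<t^s$ by continuity. Hence $h_0$ is plurisuperharmonic.
\end{proof}

We turn to the opposite direction. Let $h$ be a smooth strictly plurisuperharmonic gauge, and consider the equation
\begin{equation}\label{HJ}
\phi_t+h(z,D\phi)=0.
\end{equation}
The velocity $\dot z$ of a characteristic is determined by $\re(\theta\cdot\dot z)=dh(0,\theta)$ for all $\theta\in\C^n$, with $dh$ evaluated at $(z,D\phi)$.

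\begin{lemma}\label{flow}
Let $\phi$ be a smooth solution of \eqref{HJ} near a characteristic $z(t)$, $0\le t\le T$. If $\phi(\cdot,0)$ is strictly plurisubharmonic at $z(0)$, then $\phi(\cdot,t)$ is strictly plurisubharmonic at $z(t)$ for all $t\le T$.
\end{lemma}

\begin{proof}
Otherwise there is a first time at which the complex Hessian has a null vector $W\neq0$. At that time the map $\gamma(\lambda)=(z+\lambda W,D\phi(z+\lambda W))$ satisfies $\gamma_{\bar\lambda}(0)=0$. Also $\gamma_{\lambda\bar\lambda}=(0,D\Lev_\phi(\cdot\,;W))$. Applying $\partial^2/\partial\lambda\partial\bar\lambda$ to \eqref{HJ} gives
\[
\frac d{dt}\Lev_\phi(z(t);W)=-\Lev_h(\gamma(0);\gamma_\lambda(0))>0.
\]
This is impossible, because $\Lev_\phi(z(t);W)$ was positive at earlier times and is now zero.
\end{proof}

\begin{lemma}\label{defining}
Suppose that there is a gauge of degree $s>1$, and put $S_0=s/(s-1)$. Then {\rm i)} holds for every $S>S_0$. If $b\D$ is $C^k$, $2\le k\le\infty$, then $\rho$ can be chosen of class $C^k$.
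\end{lemma}

\begin{proof}
By Lemma \ref{improve} we may take the gauge $h$ smooth and strictly plurisuperharmonic. Fix $S_1\in(S_0,S)$. It is enough to find a defining function $\rho_1$ of the required regularity such that $\rho_1^{S_1}$ is plurisubharmonic outside $\Dc$ near $b\D$. Indeed, then $v=\log\rho_1$ satisfies $\Lev_v+S_1|\partial v|^2\geq0$. So $v'=v+\eta|z|^2$ satisfies
\[
\Lev_{v'}+S|\partial v'|^2\geq(\eta-C\eta^2)|dz|^2,
\]
and $\rho=\rho_1e^{\eta|z|^2}$ satisfies i) for small $\eta$.

\smallskip\noindent\textit{Boundaries of class $C^k$, $k\geq2$.}
Solve $h(z,D\rho_1)=1$ near $b\D$ by characteristics, with $\rho_1=0$ on $b\D$ and $(z,D\rho_1)\in\Sigma$ there. By Euler's identity the problem is noncharacteristic, and $\rho_1=st$ along the characteristic $z(t)$ from a point $p\in b\D$. The solution is $C^k$, and we extend it to a defining function.

Let $\rho_\eta$ be the smooth solution of the same equation that vanishes on the zero set of the second order Taylor polynomial of $\rho_1+\eta|z-p|^2$ at $p$. It has the same characteristic through $p$. The tangent planes to the graphs of $D\rho_\eta$ and $D\rho_1$ are transported by the linearized Hamiltonian flow. So for small $\eta>0$ the solution $\rho_\eta$ exists near the characteristic up to a given point $z(t)$, and its Hessian there tends to that of $\rho_1$ as $\eta\to0$.

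For large $A$, the function $\rho_\eta+A\rho_\eta^2$ is strictly plurisubharmonic at $p$. Let $\Gamma(x,t)$ solve $\Gamma_t+\Gamma_x^s=0$ with $\Gamma(x,0)=x+Ax^2$. On the line $x=st$, $t>0$, we have
\[
\Gamma_x=1,\qquad\Gamma_{xx}=\Big(\frac1{2A}+(s-1)x\Big)^{-1}\le\frac{S_0-1}x.
\]
Apply Lemma \ref{flow} to the solution $\Gamma(\rho_\eta,t)$ of \eqref{HJ}, and let $\eta\to0$. We get $\Lev_{\rho_1}+(S_0-1)|\partial\rho_1|^2/\rho_1\geq0$ at $z(t)$. So $\rho_1^{S_0}$ is plurisubharmonic, and hence so is $\rho_1^{S_1}$.

\smallskip\noindent\textit{Boundaries of class $C^1$: one scale.}
Let $\rho_0$ be a defining function with $h(z,D\rho_0)=1$ on $b\D$. For $p\in b\D$ we use the variable $\xi$ given by $z=p+\e\xi$. We write $\zeta_p=D\rho_0(p)$ and $x=\re(\zeta_p\cdot\xi)$. All limits below are uniform in $p$.

Let $\delta$ be the boundary distance in $\D$, so that $-\log\delta$ is plurisubharmonic. Let $\chi_\mu$ be a radial mollifier of radius $\mu$. For fixed small $\eta>0$ put
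\[
\phi_0=\e\eta\,\big(-\log(\delta/\e)\big)*\chi_{\e\eta^2}+\e^2|z|^2.
\]
This function is smooth and strictly plurisubharmonic on $\{\delta>\e\eta^2\}$. Since $b\D$ is $C^1$, we have $\delta/\e\to-x/|\zeta_p|$ locally uniformly in $\{x<0\}$ as $\e\to0$. Hence $\phi_0/\e$ converges, with all $\xi$-derivatives, to a function $\gamma(x)$. This function is a mollification of $-\eta\log(-x/|\zeta_p|)$. It satisfies $\gamma',\gamma''>0$, and
\begin{equation}\label{gamma}
\gamma(\eta y)\to0,\qquad\gamma'(\eta y)\to-1/y\qquad\text{as }\eta\to0,
\end{equation}
locally uniformly for $y<0$.

Fix $L$ with $sL^{1-s}<e^{-3}$ and $sL^{s-1}>e^3$. Follow the characteristics of \eqref{HJ} with initial data $\phi_0$ for $0\le t\le\e$, starting from the layer $\{\eta/L<-\rho_0/\e<\eta L\}$. Along them $(z,\zeta)$ changes by $O(\e)$, so it stays in the domain of $h$. In the variable $\xi$, the characteristic maps converge in $C^1_{\rm loc}$ to
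\[
\xi\mapsto\xi+(t/\e)\,\gamma'(x)^{s-1}v_p,
\]
where $v_p$ is the characteristic velocity at $(p,\zeta_p)$. Since $\re(\zeta_p\cdot v_p)=s$ and $\gamma''>0$, this is a diffeomorphism from one slab onto another.

Points move by only $O(\e)$, so injectivity of the characteristic maps, and the size of their images, can be checked on bounded sets of $\xi$. Thus for small $\e$ these maps are diffeomorphisms onto their images. By \eqref{gamma} and the choice of $L$, the image at time $\e$ contains
\[
A_\e=\{e^{-2}<\rho_0/\e<e^2\}.
\]
By Lemma \ref{flow}, the solution $\phi$ at time $\e$ is smooth and plurisubharmonic on $A_\e$. As $\e\to0$, the function $\phi/\e$ tends in $C^1$, in the variable $\xi$, to the function $\Gamma(x)$ determined by
\[
\Gamma\big(x+s\gamma'(x)^{s-1}\big)=\gamma(x)+(s-1)\gamma'(x)^s.
\]
The derivative of $\Gamma$ at $x+s\gamma'(x)^{s-1}$ is $\gamma'(x)$. By \eqref{gamma}, $\Gamma(x)\to(s-1)(x/s)^{S_0}$ in $C^1[e^{-2},e^2]$ as $\eta\to0$.

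Now let $\eta$ tend to zero sufficiently slowly with $\e$, and put $\rho_\e=s\e\big(\phi/((s-1)\e)\big)^{1/S_0}$. Then $\rho_\e^{S_0}$ is smooth and plurisubharmonic on $A_\e$, and
\begin{equation}\label{close}
\sup_{A_\e}\big(|\rho_\e/\rho_0-1|+|D\rho_\e-D\rho_0|\big)\to0\qquad\text{as }\e\to0.
\end{equation}

\smallskip\noindent\textit{Boundaries of class $C^1$: patching the scales.}
Put $u=\log\rho_0$. For large $j$, let $u_j=\log\rho_\e$ with $\e=e^{-j}$, defined on $\{|u+j|<2\}$. Choose $\eta_j\to0$ with $\eta_{j+1}/\eta_j\to1$ and $|u_j-u|\le\eta_j^2$. Set
\[
\Psi_j=\exp\big(S_1u_j-S_1\eta_j(u_j+j)^2\big)=\rho_0^{S_1}\big(1-S_1\eta_j(u+j)^2+O(\eta_j^2)\big).
\]
Since $S_1>S_0$, for large $j$ this is a convex increasing function of $e^{S_0u_j}$. So it is plurisubharmonic.

Let $\Psi$ be the regularized maximum \cite[Lemma I.5.18]{Dem} of the functions $\Psi_j$ defined at a given point, with widths $\eta_j^2e^{-S_1j}$. Where $|u+j|\geq1$, the function $\Psi_j$ lies below $\Psi_i$, for the integer $i$ nearest to $-u$, by much more than these widths. So it does not contribute there. Hence $\Psi$ is smooth and plurisubharmonic outside $\Dc$ near $b\D$.

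The gradient of $\Psi$ is a convex combination of the gradients of the $\Psi_j$. By \eqref{close}, as we approach $b\D$,
\[
\Psi=\rho_0^{S_1}(1+o(1)),\qquad D\Psi=S_1\rho_0^{S_1-1}(D\rho_0+o(1)).
\]
Therefore the function $\rho_1$ that equals $\Psi^{1/S_1}$ outside $\Dc$ and $\rho_0$ on $\Dc$ is a $C^1$ defining function, as required.
\end{proof}

\begin{lemma}\label{fields}
Let $\rho$ be a defining function, let $S>1$, and put $Y(z,\xi)=\max\{d\rho_z(\xi),0\}^S$. Suppose that, for every $L$, the function $Y$ is a uniform limit on $Z_L=b\D\times\{|\xi|\le L\}$ of smooth plurisubharmonic functions defined near $Z_L$. Then {\rm v)} holds.
\end{lemma}

\begin{proof}
Take a smooth $E$ with $|E-Dr|\le1/10$ on $b\D$, and put
\[
f_0(z,\xi)=|\xi|^2-4(\re E(z)\cdot\xi)^2.
\]
For $z\in b\D$ we have $f_0\le0$ when $\xi$ is a real multiple of $\nu(z)$. When $|d\rho_z(\xi)|\le2$ we have $f_0\geq|\xi|^2/2-C$. Fix $L>1+\max_{b\D}2/|D\rho|$ so large that $f_0\geq1$ when $|d\rho_z(\xi)|\le2$ and $|\xi|\geq L-1$.

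The complex Hessian of $f_0$ in the direction $(0,\nu)$ is $1-2|E\cdot\nu|^2<0$. So for large $A$, the function $f=f_0-A|z|^2$ has negative definite complex Hessian on the subspace $\C^n\times\C\nu(z)$ at every point of $Z_L$.

Let $\kappa>0$ be small. Approximate $Y$ on $Z_{L+1}$ and mollify in $\xi$. This gives a smooth plurisubharmonic $u$ near $Z_L$ with $|u-Y|\le\kappa/3$ and $|\nabla_\xi(u-Y)|\le\kappa$ on $Z_L$. For $z\in b\D$ put
\[
Q=1-u+\kappa f,\qquad B_z=\{\xi:|\xi|\le L,\ Q(z,\xi)\le0\},\qquad m(z)=\min_{B_z}d\rho_z.
\]
For small $\kappa$, the set $B_z$ contains $2\nu/|D\rho|$, and $1/2\le m\le2$. The function $m$ is lower semicontinuous.

Fix $p\in b\D$ and a minimizer $\xi\in B_p$. We claim that $|\xi|<L-1$. Otherwise the vector $\xi'=m\nu/|D\rho|$ satisfies
\[
Q(p,\xi')\le Q(p,\xi)+2\kappa/3-\kappa<0.
\]
A slightly shorter multiple of $\xi'$ then lies in $B_p$, which contradicts minimality. It follows that $Q(p,\xi)=0$.

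The function $Q(z,\xi+\lambda\nu(p))$ is strictly plurisuperharmonic near $(z,\lambda)=(p,0)$. For small $\kappa$, its $\lambda$-derivative there is nonzero. The zero set of its Levi polynomial is thus a holomorphic graph $\lambda=\lambda(z)$, and the function is negative on this graph away from $(p,0)$. Put $X(z)=\xi+\lambda(z)\nu(p)$. On a small closed ball $\overline V_p$ centered at $p$ we have $|X|<L$, and $Q(z,X(z))<0$ for $z\neq p$.

Let $X_p=X-\eta\nu(p)$, with $\eta>0$ small. Then $d\rho(X_p)>0$ on $\overline V_p\cap b\D$. For $z\in bV_p\cap b\D$ we still have $X_p(z)\in B_z$, so $d\rho(X_p)\geq m$ there. On the other hand, $d\rho(X_p)<m$ at $p$, hence on a neighborhood of $p$ in $V_p\cap b\D$. Finitely many of these neighborhoods cover $b\D$, and the corresponding pairs $(V_p,X_p)$ satisfy v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Fix $s\in[1/2,1)$. Choose a pseudoconvex open set $V$ with $\Dc\subset V\subset\D_{\e_s}$, and a continuous plurisubharmonic exhaustion $\Psi$ of $V$. Apply Lemma \ref{construct} with an interval $I$ lying above $\max_{\Dc}\Psi$, and fix $c$ in its interior. Then $h(\cdot,\cdot,c)$ is a gauge of degree $s$. Let $s\to1$.
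\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume i). The function $\Psi=\max\{\rho,0\}^S$ is continuous and plurisubharmonic near $\Dc$. This gives ii), and a multiple of $\Psi$ gives iv) with the same $S$. The plurisubharmonic functions $\e^{-S}\Psi(z+\e\xi)$ tend to $Y$ uniformly on each $Z_L$ as $\e\to0$, and they can be mollified. So Lemma \ref{fields} gives v).

The implication ii)$\Rightarrow$iii) holds because a defining function is comparable to $\dist(\cdot,\D)$ outside $\Dc$. The implication vi)$\Rightarrow$i) is Lemma \ref{defining}. It remains to derive vi) from each of iii), v), and iv).

\smallskip\noindent iii)$\Rightarrow$vi).
There is $C$ such that, for arbitrarily small $a$, some pseudoconvex $V$ satisfies $\D_{2a}\subset V\subset\D_{Ca}$. Fix $s\in[1/2,1)$ and take $Ca\le\e_s$. Argue as in the proof of Theorem \ref{weak}, with $I$ above the maximum of $\Psi$ on $\overline{\D_a}$. After scaling, we obtain a gauge of degree $s$ with
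\[
|\zeta|^s\le h\le CM^2|\zeta|^s.
\]
By Lemma \ref{improve}, $\sigma(\D)\geq s+\eta$ with $\eta>0$ independent of $s$. Let $s\to1$.

\smallskip\noindent v)$\Rightarrow$vi).
Put $h(z,\zeta)=\min\{\re(\zeta\cdot X_j(z)):z\in V_j\}$. Near a point of $\Sigma$ over $p$, the indices $j$ with $p\in bV_j$ do not attain the minimum. So near $\Sigma$, the function $h$ is positive and is locally a minimum of finitely many pluriharmonic functions. It is therefore a gauge of degree one, and Lemma \ref{improve} gives $\sigma(\D)>1$.

\smallskip\noindent iv)$\Rightarrow$vi).
We show that $\sigma(\D)\geq S/(S-1)$. After multiplying $\Psi$ by a constant and shrinking its domain, we may assume that $\Psi\geq r^S$ off $\Dc$. Fix $s\in[1/2,1)$ and a sufficiently small $c_1>0$. For $0<c_0<c_1$, Lemma \ref{construct} applies with $I=[c_0,c_1]$ and $b(c)=c^{1/S}$, and with $a(c_1)$ independent of $c_0$. Put
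\[
k(z,\zeta)=2c_0+\max_{c\in I}\big(h(z,\zeta,c)-c\big).
\]
Kiselman's minimum principle \cite{Kis78} says that if a plurisubharmonic function on the product of a ball and a vertical strip is independent of $\operatorname{Im}w$, then its infimum over $w$ is plurisubharmonic. So the continuous function $k$ is plurisuperharmonic.

With $q=sS/(S-s)$, the bounds in Lemma \ref{construct} give
\[
c_0\le k\le C|\zeta|^q+2c_0,\qquad k\geq1\ \text{ when }|\zeta|=T,
\]
where $C$ and $T$ are independent of $c_0$. For $0<q'<q$ define
\[
H(z,\zeta)=\inf\{\tau^{-q'}k(z,\tau\zeta):0<\tau\le T/|\zeta|\}.
\]
Let $|\zeta|=1$. The expression in braces tends to infinity as $\tau\to0$, and it is at least $T^{-q'}$ at $\tau=T$. At $\tau=c_0^{1/q}$ it is at most $(C+2)c_0^{1-q'/q}$. So for small $c_0$ the infimum is attained at an interior $\tau$. Freezing this $\tau$ gives a plurisuperharmonic function that touches $H$ from above. Hence $H$ is a gauge of degree $q'$. Letting $q'\to q$ and $s\to1$ proves the claim.

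\smallskip
We have shown that every exponent in i) is an exponent in iv), and that every exponent in iv) is at least $\sigma(\D)/(\sigma(\D)-1)$. By Lemma \ref{defining}, every larger number is an exponent in i), with $\rho$ of class $C^k$ if the boundary is. This proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{invariance}]
a) Take a gauge for $\D$ of degree greater than one. If $\D'$ is sufficiently $C^1$-close to $\D$, then its outer conormal bundle lies in the domain of this gauge. So $\sigma(\D')>1$.

b) Take $\rho$ and $S$ as in i) for $\D$, and put $\Psi=\max\{\rho,0\}^S$. After $F$ is extended as a $C^1$ map, $\rho\circ F$ is a defining function for $\D'$. Fix $L$ and a global defining function $r'$ for $\D'$. Let $\chi$ be a smooth function that vanishes on $[0,L]$, has positive derivative on $(L,\infty)$, and tends to infinity. Then
\[
B=\{(z,\xi):r'(z)+\chi(|\xi|)<0\}
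\]
is a bounded $C^1$ domain whose closure contains $b\D'\times\{|\xi|\le L\}$. For small $\e$, the functions
\[
u_\e(z,\xi)=\e^{-S}\Psi\big(F(z)+\e F'(z)\xi\big)
\]
are continuous on $\overline B$ and plurisubharmonic on $B$. On $b\D'\times\{|\xi|\le L\}$ they tend uniformly to $\max\{d(\rho\circ F)(\xi),0\}^S$.

Forn\ae ss and Wiegerinck \cite{FW89} proved that, on a bounded $C^1$ domain, every plurisubharmonic function that is continuous up to the boundary is a uniform limit of smooth plurisubharmonic functions defined near the closure. So Lemma \ref{fields} applies to $\D'$, and Theorem \ref{main} finishes the proof.
\end{proof}

\section{Proof of Corollary \ref{ptilde} and Construction of Example \ref{lip}}\label{last}

\begin{proof}[Proof of Corollary \ref{ptilde}]
We find a gauge of any given degree $s$. Let $\psi_0$ and $\theta$ be as in \eqref{psi0}, and put
\[
u=s\log|\zeta|-\tfrac14\phi_j-K\psi_0.
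\]
On $\Sigma$ we have $|\partial\psi_0|^2\le C\theta^2|d\zeta|^2/|\zeta|^2+C_E|dz|^2$, with $C$ absolute. Using $|\partial\phi_j|^2\le\Lev_{\phi_j}$, we obtain on $\Sigma$
\[
\Lev_u+|\partial u|^2\le\Big(s+s^2+3CK^2\theta^2-\frac K4\Big)\frac{|d\zeta|^2}{|\zeta|^2}+C_{K,E}|dz|^2-\frac1{16}\Lev_{\phi_j}.
\]
Choose $K$ large, then $\theta$ small, and then $j$ large. The right side becomes negative definite, so $e^u$ is a gauge of degree $s$. Thus $\sigma(\D)=\infty$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Construction of Example \ref{lip}]
We remove a horn of oscillating width from a worm-like domain. Let $\omega:[0,\infty)\to[0,\infty)$ be increasing, with $\omega(0)=0$ and Lipschitz constant at most $1/10$, and such that
\[
0=\liminf_{x\to0}\frac{\omega(x)}x<\limsup_{x\to0}\frac{\omega(x)}x.
\]
Put $H=\{x+iy:x\le0,\ |y|\le\omega(-x)\}$ and $\Delta=\{|z|<1\}\setminus H$. With $\beta=\pi/8$ and $t=\log|w|$, define
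\[
\D=\{(z,w):z\in\Delta,\ |t|<\beta,\ |\arg z-t|<\pi-\beta\}.
\]
This domain is bounded. It is pseudoconvex because $t$ and the principal branch of $\arg z$ are pluriharmonic.

\smallskip\noindent\textit{The boundary is Lipschitz.}
It suffices to find, near each boundary point, an open cone of directions that lead into $\D$. At points with $z\neq0$, rotate $z$ toward the positive axis while decreasing $|z|$ and $|t|$ much more slowly. This is strictly inward for every face.

At points with $z=0$ we may assume by symmetry that $t\geq0$. Nearby, the complement of the fiber over $t$ is the union of $H$ and the convex sector $\{|\arg(-z)-t|\le\beta\}$. The sector contains the lower half of $H$. Since $\omega$ is increasing, the union is preserved by translation along any $\xi$ with $0<\arg(-\xi)<\beta/2$. A change $\delta t$ in $t$ moves the sector by only $O(|z||\delta t|)$. So the directions $-\xi$, combined with a small decrease of $t$, give the required cone.

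\smallskip\noindent\textit{Scales at which $\omega(\ell)/\ell$ is small.}
Let $U$ be a pseudoconvex open set containing the $2\omega(\ell)$-neighborhood of $\D$. Consider the annuli $\{-x\}\times\{|t|\le\beta\}$ for $0\le x\le\ell$. The first one lies in $\Dc$. The boundaries of all of them lie in $U$, because the points with $z=-x\pm i\omega(x)$ and $t=\pm\beta$ belong to $\Dc$. By the continuity principle, $U$ contains $(-\ell,1)$.

The distance from this point to $\D$ is at least a fixed multiple of $\ell$, since $|\arg(-z)|\geq\beta/2$ on $\D\cap\{|t|\le\beta/2\}$. As $\omega(\ell)/\ell\to0$ along a sequence, no function comparable to $\dist(\cdot,\D)$ has pseudoconvex sublevel sets at all small positive levels.

\smallskip\noindent\textit{Scales at which $\omega(\ell)\geq c\ell$.}
For some $c>0$ there are arbitrarily small such $\ell$. Let $\Delta_\ell$ be the $(c\ell/4)$-neighborhood of $\Delta$. Its distance from the ray $(-\infty,-\ell]$ is at least $c\ell/4$. So $A(z)=\arg(z+\ell)$ is harmonic on $\Delta_\ell$. With $\kappa=c\pi/96$, put
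\[
f=|A(z)-t|+\kappa\re\frac\ell{z+\ell},\qquad U=\{z\in\Delta_\ell,\ |t|<\beta+\ell,\ f<\pi-\beta\}.
\]
The set $U$ is pseudoconvex. We claim that
\[
f\le\pi-\beta-\frac{\kappa\ell}{2|z+\ell|}\qquad\text{on }\Dc.
\]
If $|A|\le2\pi/3$, this follows from $\kappa\ell/|z+\ell|\le\pi/24$. If $|A|>2\pi/3$, then $|A-t|\le|\arg z-t|\le\pi-\beta$ and $\cos A\le-1/2$, which again gives the claim. The gradient of $f$ is $O(1/|z+\ell|)$. Hence $U$ contains the $c'\ell$-neighborhood of $\D$, with $c'>0$ independent of $\ell$.

Conversely, let $(z,w)\in U$. If $|z|\le2\ell$, this point is within $O(\ell)$ of the annulus $\{0\}\times\{|t|\le\beta\}\subset\Dc$. Otherwise $|A-\arg z|=O(\ell/|z|)$, and so $|\arg z-t|\le\pi-\beta+O(\ell/|z|)$. Move the point by $O(\ell)$ so that $z\in\Delta$ and $|t|<\beta$. Then rotate $z$ toward the positive axis through an angle $O(\ell/|z|)$. The rotation keeps $z$ in $\Delta$ and brings the point into $\D$. So $U$ lies in the $C\ell$-neighborhood of $\D$, and $\Dc$ is uniformly H-convex.
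\end{proof}

\end{document}
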